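\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\uT}{\underline{\mathcal{T}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Es}{Es}

\title{A short proof of the scaling limit of the\\ three-dimensional uniform spanning tree}
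\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Croydon, Hern\'andez-Torres and Shiraishi proved that the rescaled uniform spanning tree of $\Z^3$ is tight as a measured, rooted real tree embedded in Euclidean space, and that it converges along dyadic scales. We give a short proof of their theorem, which shows that the tree converges along any sequence of scales along which a single branch does. The main ingredient is an exact identity, of Fomin's type, that relates loop-erased random walk stopped on a rough set to the infinite loop-erased random walk. It removes the need for scaling limits in polyhedral domains. We also do without quasi-loop estimates and uniform lower bounds on volumes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the plane, the scaling limits of the loop-erased random walk (LERW) and the uniform spanning tree (UST) are understood through conformal invariance \cite{LSW,Schramm}. In three dimensions, their existence has had to be proved by other means. Kozma \cite{Kozma} showed that the trace of the LERW converges, and Li and Shiraishi \cite{LS} strengthened this to convergence of parameterized curves. Building on these results, Angel, Croydon, Hern\'andez-Torres and Shiraishi \cite{ACHS} obtained the scaling limit of the whole UST, together with its metric, measure and embedding. The purpose of this article is to show that the passage from one path to the whole tree can be made quickly.

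We first fix some notation. Let $\U$ be the UST of $\Z^3$, with law $\bP$. It is almost surely a one-ended tree \cite{Pemantle}, and we view its edges as line segments. Write $d_\U$ for its intrinsic metric, $\mu_\U$ for the counting measure on its vertices, $\phi_\U$ for its inclusion into $\R^3$, and $\rho_\U$ for the origin. If $M_n$ is the number of steps in the loop-erasure of a simple random walk stopped on leaving the ball of radius $n$, then the \textbf{growth exponent} $\beta=\lim_n\log\bE M_n/\log n$ exists \cite{S} and lies in $(1,5/3]$ \cite{Lawler}.

\subsection{Scaling limits of the three-dimensional UST}

Let $\bP_\delta$ be the law of
\[
\underline{\U}_\delta=\big(\U,\ \delta^\beta d_\U,\ \delta^3\mu_\U,\ \delta\phi_\U,\ \rho_\U\big),
\]
and let $\gamma^\delta_0$ be the path from the root to infinity in $\underline{\U}_\delta$, run at unit speed and viewed as a curve in $\R^3$. This curve is a rescaled infinite LERW. The two topologies in the following statement are recalled in Section \ref{sec:top}.

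\begin{thm}\label{main}
The family $(\bP_\delta)_{\delta\in(0,1]}$ is tight in the local Gromov--Hausdorff--Prohorov topology with locally uniform topology for the embedding, and in the path ensemble topology. If $\delta_n\to0$ and $\gamma_0^{\delta_n}$ converges in law for the locally uniform topology, then $\bP_{\delta_n}$ converges weakly in both topologies. In particular, $\bP_{2^{-n}}$ converges in both topologies.
\end{thm}

\begin{rem}
The first and last assertions make up the main theorem of \cite{ACHS}, which is Theorem 1.1 there. Hern\'andez-Torres, Li and Shiraishi \cite[Theorem 1.8]{HLS} have since shown that $\gamma_0^\delta$ converges as $\delta\to0$ through all real values, and they observed that this lifts the dyadic restriction in \cite{ACHS}. The same conclusion can be read off from Theorem \ref{main}. We make no other use of \cite{HLS}. The further results of \cite{ACHS}, on volume growth and on random walk, are not reproved here.
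\end{rem}

Besides Wilson's algorithm, standard random walk estimates and a compactness criterion, the proof uses three published facts about a single LERW. These are its convergence \cite{LS}, an upper tail bound for its length \cite{S,Escape}, and a Beurling-type estimate \cite{Kozma,SS}. All three are also inputs to \cite{ACHS}, and they are stated in Section \ref{sec:lerw}.

The argument has two parts. The first is a chaining estimate, which shows that a bounded part of the tree lies close to the union of finitely many paths to infinity. Since each of these paths is exactly an infinite LERW, only whole-space estimates are needed. Tightness follows from this and a change of scale.

The second part identifies the joint limit of finitely many paths. Wilson's algorithm adds a path by running a LERW until it hits the set $A$ built so far. The probability that this path begins with a given segment differs from the corresponding probability for the infinite LERW by two factors. One is a loop term, which has a limit. The other is a ratio of escape probabilities from the tip of the segment, which is hard to control. We therefore stop both paths where they first meet the range of an independent random walk. That walk supplies a second escape probability from the same tip, and the ratio cancels (Lemma \ref{exchange}). What remains passes to the limit, and the random stopping can then be undone.

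\subsection{Relation to earlier work}

In \cite{ACHS}, the complement of $A$ is approximated by polyhedra, the arguments of \cite{LS,SS} are carried over to these domains, and the resulting curves are compared by means of quasi-loop estimates. Tightness there goes through a uniform lower bound on the volume of balls, and the limit is identified in the marked Gromov-weak topology. None of these steps appears below. In particular, we treat the measure by noting that it is an image of Lebesgue measure, so that trees at two scales can be compared directly.

Several of our tools have known sources. Running Wilson's algorithm on successively finer nets is the method of Schramm's finiteness theorem \cite{Schramm}, see also \cite{ABNW}, and it is used in three dimensions in \cite{ACHS}. The cancellation in Lemma \ref{exchange} is Fomin's exchange of the tails of two walks \cite{Fomin}, combined with the loop measure formula for a change of domain \cite{LL}. That large loops which come close to a LERW also hit it was shown by Sapozhnikov and Shiraishi \cite{SS}. Finally, Cai \cite{Cai} and Cai, Li and Shiraishi \cite{CLS} also identify the law of a limiting LERW by testing it against independent random sets. Their identities are different and concern unparameterized traces. An application to the UST in the path ensemble topology is announced in \cite{CLS}.

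\subsection*{Organization of the paper}

Section \ref{sec:top} describes the topologies, and Section \ref{sec:lerw} collects what we need about a single LERW. Tightness is proved in Section \ref{sec:tight}, and convergence of finitely many paths in Section \ref{sec:fdd}. The two are combined in Section \ref{sec:proof}.

\section{Topological framework}\label{sec:top}

We use the space $\mathbb T$ of \textbf{measured, rooted spatial trees} from \cite{BCK}. Its elements are quintuples $\uT=(\T,d,\mu,\phi,\rho)$, up to isomorphism, consisting of a complete, locally compact real tree, a locally finite Borel measure, a continuous map $\phi:\T\to\R^3$ and a root. Let $\T^{(r)}$ be the closed ball of radius $r$ about $\rho$, and $\uT^{(r)}$ the restriction of $\uT$ to this ball. For compact trees, put
\[
\Delta_c(\uT,\uT')=\inf\Big\{d_P^Z(\mu,\mu')+\sup_{(u,u')\in\mathcal K}\big(d_Z(u,u')+|\phi(u)-\phi'(u')|\big)\Big\}.
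\]
Here the infimum runs over isometric embeddings of both trees into a metric space $Z$, and over correspondences $\mathcal K$ that pair the roots, while $d_P^Z$ is the Prohorov distance. The first topology in Theorem \ref{main} is that of
\[
\Delta(\uT,\uT')=\int_0^\infty e^{-r}\big(1\wedge\Delta_c(\uT^{(r)},\uT'^{(r)})\big)\,dr,
\]
which makes $\mathbb T$ a separable metric space \cite[Proposition 3.4]{BCK}. Write
\[
\omega_r(\theta)=\sup\{|\phi(u)-\phi(v)|:u,v\in\T^{(r)},\ d(u,v)\le\theta\}.
\]
The compactness criterion \cite[Lemma 3.5]{BCK} takes the following form for random trees.

\begin{lem}\label{criterion}
A family of random elements of $\mathbb T$ with $\phi(\rho)=0$ is tight if, for all $r,\eps>0$:
\begin{enumerate}[nosep,label=(\roman*)]
\item the number of balls of radius $\eps$ needed to cover $\T^{(r)}$ is tight;
\item the mass $\mu(\T^{(r)})$ is tight;
\item $\bP(\omega_r(\theta)>\eps)\to0$ as $\theta\to0$, uniformly over the family.
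\end{enumerate}
\end{lem}

To bound $\Delta$ we will use the next lemma.

\begin{lem}\label{compare}
Let $\uT,\uT'\in\mathbb T$, $r_0>0$ and $\eps\in(0,1)$. Let $\cR\subseteq\T\times\T'$ be a closed relation that pairs the roots and gives a partner to every point of $\T^{(r_0)}$ and of $\T'^{(r_0)}$. Suppose that
\[
|d(u,v)-d'(u',v')|\le\eps,\qquad|\phi(u)-\phi'(u')|\le\eps\qquad\text{for all }(u,u'),(v,v')\in\cR.
\]
Suppose also that some measure $\pi$ with marginals $\mu$ and $\mu'$ gives mass at most $\eps$ to the pairs $(u,u')\notin\cR$ with $u\in\T^{(r_0)}$ or $u'\in\T'^{(r_0)}$. Then
\[
\Delta(\uT,\uT')\le e^{-r_0}+4\eps+2\eps\mu(\T^{(r_0+1)})+\omega_{r_0+1}(\eps)+\omega'_{r_0+1}(\eps).
\]
\end{lem}

\begin{proof}
Extend $d$ and $d'$ to a metric on $Z=\T\sqcup\T'$ by
\[
d_Z(u,u')=\eps+\inf\{d(u,v)+d'(v',u'):(v,v')\in\cR\}.
\]
Fix $r\le r_0$, and note that related points have distances to the root that differ by at most $\eps$. Take each pair in $\cR$ with at least one coordinate in the ball of radius $r$, and move the other coordinate to its nearest point in the ball of radius $r$. This moves it by at most $\eps$. We obtain a correspondence between the two balls, for which the supremum in $\Delta_c$ is at most $3\eps+\omega_{r_0+1}(\eps)+\omega'_{r_0+1}(\eps)$.

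Next, if exactly one coordinate of $(u,u')\in\cR$ lies in the ball of radius $r$, then $|d(\rho,u)-r|\le\eps$. The coupling $\pi$ therefore shows that the restricted measures are within Prohorov distance $\eps+\mu\{u:|d(\rho,u)-r|\le\eps\}$. The integral of the last term over $r\in[0,r_0]$ is at most $2\eps\mu(\T^{(r_0+1)})$.
\end{proof}

\subsection{Path ensembles}

Give $\Sph=\R^3\cup\{\infty\}$ the chordal metric, which on $\R^3$ is at most twice the Euclidean one. Write $[u,v]$ for the arc between two points of a tree. Following \cite{Schramm}, the \textbf{path ensemble} of the rescaled UST is the set $\Gamma_\delta$ of all triples $(u,v,[u,v])$ with $u,v\in\delta\U\cup\{\infty\}$. It is a compact subset of $\Sph\times\Sph\times\mathcal H(\Sph)$, where $\mathcal H(E)$ denotes the space of non-empty compact subsets of $E$ with the Hausdorff metric. The second topology in Theorem \ref{main} is that of $\mathcal H(\Sph\times\Sph\times\mathcal H(\Sph))$. This space is compact, so tightness in it is automatic.

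\section{Loop-erased random walks}\label{sec:lerw}

\subsection{Notation for paths and curves}

From now on we work on $\delta\Z^3$ with $\delta\in(0,1]$, and usually omit $\delta$ from the notation. Thus $\U$ is a subset of $\R^3$, its metric $d$ gives each edge length $\delta^\beta$, and its measure $\mu$ gives each vertex mass $\delta^3$. Let $B(x,r)$ be the closed Euclidean ball. For $x\in\R^3$, let $x^\delta$ be the vertex with $x\in x^\delta+\delta[-\frac12,\frac12)^3$. The constants $c,C\in(0,\infty)$ may change from line to line, and never depend on $\delta$.

The \textbf{ray} $\gamma_x$ is the path in $\U$ from $x^\delta$ to infinity, run at unit speed for $d$. The \textbf{merging time} $s_{xy}$ is the first time at which $\gamma_x$ meets $\gamma_y$, so that
\begin{equation}\label{merge}
\gamma_x(s_{xy}+\cdot)=\gamma_y(s_{yx}+\cdot).
\end{equation}
The \textbf{size} $\|I\|$ of an arc $I$ in $\U$ is the sum of its $d$-length and its Euclidean diameter.

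Simple random walks take time $\delta^2/3$ per step, so that they converge to Brownian motion. We write $P^y$ for the law of either process started at $y$, and $\tau_V$ for the hitting time of a set $V$. When we speak of a lattice walk hitting a lattice path, we identify the path with its vertex set. We also put
\[
h_V(y)=P^y(\tau_V=\infty).
\]
Wilson's algorithm \cite{Wilson,BLPS} says that $\gamma_x$ has the law of the loop-erasure $\LE(S)$ of a walk $S$ from $x^\delta$. Moreover, given finitely many other rays with union $A$, the part of $\gamma_x$ up to its first visit to $A$ has the law of $\LE(S[0,\tau_A])$.

Rays take values in the space $\cC$ of continuous curves $[0,\infty)\to\R^3$ that tend to infinity. We give $\cC$ the topology of uniform convergence in the chordal metric. Convergence in $\cC$ implies locally uniform convergence, and also Hausdorff convergence of the traces in $\Sph$. A curve $\eta$ of finite duration $t$ is identified with the pair $(t,\eta(\cdot\wedge t))$, and such pairs carry the uniform topology.

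\subsection{Loop measures}

Let $m_\delta$ give mass $N^{-1}6^{-N}$ to each rooted lattice loop with $N\ge1$ steps, and let $m$ be the Brownian loop measure. Write $m_\delta(V,A)$ and $m(V,A)$ for the mass of the loops that meet both $V$ and $A$. Let $\Lambda_L$ be the set of loops that lie in $B(0,L)$ and have duration in $[1/L,L]$. We use two standard consequences of the local central limit theorem, Gaussian bounds and the invariance principle for bridges. (A quantitative form of the first is \cite[Theorem 2.2]{SS}.)
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} As $\delta\to0$, the restriction of $m_\delta$ to $\Lambda_L$ converges weakly to that of $m$, loops being viewed as compact sets.
\item\label{L2} For fixed $R,\eps>0$, the loops that meet $B(0,R)$ and have diameter at least $\eps$ have bounded mass, and the mass of those not in $\Lambda_L$ tends to $0$ as $L\to\infty$. This holds for $m$, and uniformly in $\delta$ for $m_\delta$.
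\end{enumerate}

Let $A$ be a set of vertices, and let $\eta$ be a self-avoiding path with $k$ steps from $x$ to $z$ that is disjoint from $A$. Decomposing the walk at its last visits to the vertices of $\eta$ gives the usual formula \cite[Chapter 9]{LL}
\begin{equation}\label{segment}
P^x\big(\LE(S[0,\tau_A])\text{ begins with }\eta\big)=6^{-k}F(\eta)\,e^{-m_\delta(\eta,A)}\Es_A(\eta).
\end{equation}
Here $\log F(\eta)$ is the mass of the loops that meet $\eta$, and $\Es_A(\eta)$ is the probability that a walk from $z$ does not return to $\eta$ before time $\tau_A$. The case $A=\emptyset$ is that of the infinite LERW.

As a first application, let $a\ge\delta$ and let $A$ be the complement of $B(x,4a)$. If $\eta\subseteq B(x,2a)$, then $m_\delta(\eta,A)\le C$ by \ref{L2} and scaling, and clearly $\Es_\emptyset(\eta)\le\Es_A(\eta)$. Hence, as in \cite[Corollary 4.5]{Mas},
\begin{equation}\label{masson}
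\bP(\gamma_x\text{ begins with }\eta)\le C\,P^x\big(\LE(S[0,\tau_A])\text{ begins with }\eta\big).
\end{equation}

\subsection{Path properties of the infinite loop-erased random walk}

It is known that $\bP(M_n\ge\lambda\bE M_n)\le2e^{-c\lambda}$ for $\lambda\ge1$ \cite[Theorem 1.4]{S}, and that $\bE M_n\asymp n^\beta$ \cite[Corollary 1.3]{Escape}. By \eqref{masson}, the first exit time $\xi_x(a)$ of $\gamma_x$ from $B(x^\delta,a)$ therefore satisfies
\begin{equation}\label{tail}
\bP\big(\xi_x(a)>\lambda a^\beta\big)\le Ce^{-c\lambda},\qquad a\ge\delta,\ \lambda>0.
\end{equation}

\begin{thm}[{\cite[Theorems 1.2--1.4]{LS}}]\label{thm:LS}
There are numbers $\kappa_\delta$, bounded away from $0$ and $\infty$, such that $t\mapsto\gamma_0^\delta(\kappa_\delta t)$ converges in law for the locally uniform topology as $\delta\to0$. Along $\delta=2^{-n}$ one may take $\kappa_\delta=1$. The LERW stopped on leaving a ball centred at its starting point converges with the same normalization, and its limit is almost surely injective.
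\end{thm}

\begin{lem}\label{oneray}
For each $x\in\R^3$, the laws of $\gamma_x$, $\delta\in(0,1]$, are tight in $\cC$. Every subsequential limit as $\delta\to0$ is almost surely injective. Moreover, for every $R$,
\begin{equation}\label{transient}
\lim_{L\to\infty}\sup_{\delta}\bP\big(\gamma_x\text{ visits }B(0,R)\text{ after time }L\big)=0.
\end{equation}
\end{lem}

\begin{proof}
By translation, take $x=0$ and $R\ge1$. If the ray returns to $B(0,R)$ after leaving $B(0,R')$, then so does the walk that generates it, and this has probability at most $CR/R'$. Together with \eqref{tail}, this gives \eqref{transient}. Tightness for the locally uniform topology follows from Theorem \ref{thm:LS} for small $\delta$, and from the fact that rays are $\delta^{1-\beta}$-Lipschitz for the remaining $\delta$. By \eqref{transient}, it improves to tightness in $\cC$.

Consider the event that, before leaving a given ball, the curve visits two points within distance $\eps$ at times more than $\theta$ apart. By \eqref{masson} and the last part of Theorem \ref{thm:LS}, its probability tends to $0$ as $\delta\to0$ and then $\eps\to0$. Injectivity follows by the portmanteau theorem.
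\end{proof}

\subsection{Hittability}

The following Beurling-type estimate is due to Kozma \cite[Lemma 4.6]{Kozma} in case (i), and to Sapozhnikov and Shiraishi in case (ii).

\begin{thm}[{\cite[Lemmas 3.2 and 3.3]{SS}}]\label{thm:SS}
For every $p\ge1$ there are $b>0$ and $C<\infty$ with the following property. Let $S$ be a walk from a vertex $x$, let $\delta<s<a$, and let $v$ be a vertex with either (i) $v=x$ or (ii) $|v-x|>a$. Outside an event of probability $C(s/a)^p$, every path $\eta=\LE(S[0,t])$ that leaves $B(x,a)$ in case (i), or meets $B(v,s)$ in case (ii), satisfies
\[
P^v\big(\text{the walk leaves }B(v,a)\text{ before hitting }\eta\setminus B(v,s)\big)\le(s/a)^b.
\]
\end{thm}

Given $\alpha>0$ and $r\in(0,1)$, we say that a ray from a vertex $x$ is \textbf{$r$-hittable} if
\[
P^y\big(\text{the walk leaves }B(y,r)\text{ before hitting }\eta\big)\le r^\alpha
\]
whenever $\eta$ is an initial segment of the ray that leaves $B(x,r)$, and $y\in B(x,1/r)$ is a vertex within distance $r^3$ of a vertex of $\eta$. The same bound then holds with the whole ray in place of $\eta$.

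\begin{prop}\label{hittable}
There is an $\alpha\in(0,1)$, fixed from now on, such that $\bP(\gamma_x\text{ is not $r$-hittable})\le Cr^{20}$ for all $x$, $\delta$ and $r$.
\end{prop}

\begin{proof}
We may assume that $x$ is a vertex and that $r$ is small. We may also assume $r^3\ge\delta$, since otherwise $y$ lies on $\eta$. Let $D$ be a maximal $r^3$-separated set of vertices in $B(x,1/r)\setminus B(x,r^2)$, so that $|D|\le Cr^{-12}$. Apply Theorem \ref{thm:SS} with $p=32$ to $(v,s,a)=(x,2r^2,r/2)$, and to $(v,2r^3,r^2/2)$ for each $v\in D$. In every case $s/a=4r$, so all the conclusions hold outside an event of probability $Cr^{20}$.

Take $\eta$ and $y$ as in the definition, and note that $\eta=\LE(S[0,t])$ for some $t$. For one of our triples, $y\in B(v,s/2)$ and $\eta$ satisfies the hypothesis of Theorem \ref{thm:SS}. The probability bounded there is a harmonic function of the starting point in $B(v,s)$. By Harnack's inequality, its value at $y$ is at most $Cr^b$. Since $B(v,a)\subseteq B(y,r)$, we may take $\alpha=(b\wedge1)/2$.
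\end{proof}

\begin{lem}\label{twopoint}
For distinct vertices $x$ and $y$, let $S$ be a walk from $x$ independent of $\gamma_y$. The variables
\[
\frac{\diam S[0,\tau_{\gamma_y}]}{|x-y|},\qquad\frac{\diam[x,y]}{|x-y|},\qquad\frac{d(x,y)}{|x-y|^\beta}
\]
are tight, uniformly in $x$, $y$ and $\delta$.
\end{lem}

\begin{proof}
These ratios do not change when the lattice is rescaled. Given $r\in(0,1)$, we may therefore assume that $|x-y|=r^3$. By Proposition \ref{hittable}, $S$ hits $\gamma_y$ before leaving $B(x,r)$ with probability at least $1-Cr^\alpha$. Use $S$ to generate $\gamma_x$. On this event, $\gamma_x[0,s_{xy}]\subseteq B(x,r)$, and so $s_{xy}\le\xi_x(r)$. By \eqref{tail}, $\xi_x(r)\le r^{\beta-1}$ with probability at least $1-Ce^{-c/r}$. The same bounds hold with $x$ and $y$ exchanged, and $[x,y]=\gamma_x[0,s_{xy}]\cup\gamma_y[0,s_{yx}]$. Thus all three ratios are bounded by a function of $r$ with probability at least $1-Cr^\alpha$.
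\end{proof}

\section{Checking the conditions for tightness}\label{sec:tight}

For a finite set $X\subseteq\R^3$, let $\U^X$ be the union of the rays $\gamma_x$, $x\in X$. All three conditions of Lemma \ref{criterion} will be deduced from the following approximation.

\begin{prop}\label{skeleton}
For all $R,\eps>0$ there is a finite set $X$ such that, for every $\delta\in(0,1]$, the following holds with probability at least $1-\eps$. Each point of $\U\cap B(0,R)$ is joined to $\U^X$ by an arc of size at most $\eps$.
\end{prop}

Put $\ell(x,y)=\|\gamma_x[0,s_{xy}]\|$. To reach $\gamma_w$ from $x^\delta$, it is enough to follow $\gamma_x$ until it meets $\gamma_y$, and then to follow part of $\gamma_y[0,s_{yw}]$ if necessary. Hence
\begin{equation}\label{triangle}
\ell(x,w)\le\ell(x,y)+\ell(y,w).
\end{equation}
Let $Q_k=8^{-k}\Z^3$ and $\eps_k=2^{-k/2}$.

\begin{lem}\label{onestep}
For all $x\in\R^3$, $k\ge2$ and $\delta\in(0,1]$, with probability at least $1-C2^{-10k}$ there is a point $y\in Q_k\cap B(x,2\eps_k)$ with $\ell(x,y)\le3\eps_k$.
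\end{lem}

\begin{proof}
If $\delta\ge8^{-k}$, then some corner $y$ of a cube of $Q_k$ containing $x$ has $y^\delta=x^\delta$, and there is nothing to prove. So let $\delta<8^{-k}$, and put $r=2^{1-k}$. Sample first the rays from the points of $Q_k\cap B(x,2\eps_k)$, of which there are at most $C2^{9k}$. By Proposition \ref{hittable}, they are all $r$-hittable outside an event of probability $C2^{-11k}$. Every vertex of $B(x^\delta,\eps_k)$ is within distance $r^3$ of the starting point of one of them.

Now run a walk from $x^\delta$ until it hits one of these rays. Before leaving $B(x^\delta,\eps_k)$, it must exit $\lfloor\eps_k/2r\rfloor$ successive balls of radius $r$, each centred at its current position. It survives each of these with conditional probability at most $r^\alpha$. As $\eps_k/2r=2^{k/2-2}$, with probability at least $1-C2^{-10k}$ it hits some ray $\gamma_y$ before leaving $B(x^\delta,\eps_k)$. In that case, $\gamma_x[0,s_{xy}]$ has diameter at most $2\eps_k$ and length at most $\xi_x(\eps_k)$. Finally, \eqref{tail} gives $\bP(\xi_x(\eps_k)>\eps_k)\le C\exp(-c\eps_k^{1-\beta})$, which is at most $C2^{-10k}$ because $\beta>1$.
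\end{proof}

\begin{proof}[Proof of Proposition \ref{skeleton}]
There are at most $C(R+3)^32^{9k}$ points in $Q_{k+1}\cap B(0,R+3)$. We can thus choose $k_0$, independently of $\delta$, so that with probability at least $1-\eps$ the conclusion of Lemma \ref{onestep} holds for every $k\ge k_0$ and every $x\in Q_{k+1}\cap B(0,R+3)$. We also require that $3\sum_{k\ge k_0}\eps_k\le\eps\wedge1$, and we set $X=Q_{k_0}\cap B(0,R+3)$.

Suppose this event occurs. A vertex of $B(0,R+1)$ can be written as $x_n^\delta$, with $n>k_0$ and $x_n\in Q_n\cap B(0,R+2)$. For $k=n-1,\dots,k_0$ in turn, choose $x_k\in Q_k$ with $|x_{k+1}-x_k|\le2\eps_k$ and $\ell(x_{k+1},x_k)\le3\eps_k$. These points all stay in $B(0,R+3)$, so $x_{k_0}\in X$, and \eqref{triangle} gives $\ell(x_n,x_{k_0})\le\eps$. This proves the claim for vertices. A point of $\U\cap B(0,R)$ inside an edge lies on the ray from one of the endpoints of that edge, so the claim holds for it too.
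\end{proof}

\begin{prop}\label{tight}
The family $(\underline{\U}_\delta)_{\delta\in(0,1]}$ satisfies the conditions of Lemma \ref{criterion}. Moreover, for every $r>0$,
\begin{equation}\label{contain}
\lim_{R\to\infty}\sup_\delta\bP\big(\U^{(r)}\not\subseteq B(0,R)\big)=0.
\end{equation}
\end{prop}

\begin{proof}
We first check the three conditions with $\U\cap B(0,R)$ in place of the intrinsic ball $\U^{(r)}$. Its mass is at most $(2R+1)^3$. Given $\eps\in(0,1)$, take $X$ from Proposition \ref{skeleton}, and let $\bar u$ be the point of $\U^X$ nearest to $u$ in the metric $d$. By \eqref{transient} there is an $L$ such that, with probability at least $1-2\eps$, every $u\in\U\cap B(0,R)$ satisfies
\[
\|[u,\bar u]\|\le\eps\qquad\text{and}\qquad\bar u\in\bigcup_{x\in X}\gamma_x[0,L].
\]
On this event, $\U\cap B(0,R)$ is covered by $|X|(L/\eps+1)$ intrinsic balls of radius $2\eps$. Furthermore, if $u$ and $v$ are points of this set with $d(u,v)\le\theta\le1$, then $d(\bar u,\bar v)\le\theta$. The paths from $\bar u$ and $\bar v$ to infinity therefore meet within time $\theta$, and
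\[
|u-v|\le2\eps+2\max\big\{|\gamma_x(s)-\gamma_x(t)|:x\in X,\ s,t\le L+1,\ |s-t|\le\theta\big\}.
\]
By Lemma \ref{oneray}, the maximum tends to $0$ in probability as $\theta\to0$, uniformly in $\delta$.

It remains to prove \eqref{contain}. By the equicontinuity just shown, given $\eps>0$ there is a $\theta>0$ such that, for every $\delta$, with probability at least $1-\eps$ no point $u\in\U$ with $|u|=1$ has $d(0,u)\le\theta$. As $\U^{(\theta)}$ is connected, it then lies in $B(0,1)$. Apply this with mesh $\delta/R$, where $R\ge1$, and dilate by $R$. We find that $\U^{(\theta R^\beta)}\subseteq B(0,R)$ with probability at least $1-\eps$, for every $\delta\in(0,1]$.
\end{proof}

\section{Convergence of finite-dimensional distributions}\label{sec:fdd}

In this section and the next, we fix a sequence $\delta_n\to0$ along which $\gamma_0$ converges in law. By Lemma \ref{oneray} and translation invariance, each $\gamma_x$ then converges in law in $\cC$.

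\begin{thm}\label{fdd}
For every finite $X\subseteq\R^3$, the collection $((\gamma_x)_{x\in X},(s_{xy})_{x,y\in X})$ converges in law along $(\delta_n)$.
\end{thm}

These collections are tight by Lemmas \ref{oneray} and \ref{twopoint}, so it suffices to show that all subsequential limits have the same law. We keep the same notation for a subsequential limit. Its curves are injective, and they satisfy \eqref{merge}.

\subsection{Merging times}

\begin{lem}\label{merging}
In any subsequential limit, almost surely $s_{xy}$ is the first time at which $\gamma_x$ meets $\gamma_y$.
\end{lem}

\begin{proof}
Let $E_r$ be the event that, for some $t<s_{xy}$,
\[
|\gamma_x(t)-y|<\frac1{2r},\qquad\dist(\gamma_x(t),\gamma_y)<\frac{r^3}2,\qquad\diam\gamma_x[t,s_{xy}]>3r.
\]
On the lattice, sample $\gamma_y$ and then generate $\gamma_x$ from a walk $S$. Let $\sigma$ be the first time that $S$ is at a vertex of $B(y^\delta,1/r)$ within distance $r^3$ of a vertex of $\gamma_y$. Loop-erasure preserves the order of the steps that it retains. So, for small $\delta$, the event $E_r$ forces $S$ to leave $B(S_\sigma,r)$ after time $\sigma$ before hitting $\gamma_y$. By Proposition \ref{hittable}, this has probability at most $Cr^\alpha$. Since $E_r$ is open, the same bound holds in the limit.

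If the limiting curve $\gamma_x$ meets $\gamma_y$ before time $s_{xy}$, then by injectivity $E_r$ occurs for all small $r$. This has probability $0$ by Fatou's lemma.
\end{proof}

\subsection{Limits of hittable sets}

Let $V_n\subseteq\delta_n\Z^3$, and let $V\subseteq\R^3$ be closed. We say that $V_n\to V$ \textbf{regularly} if $V_n\cup\{\infty\}\to V\cup\{\infty\}$ in $\mathcal H(\Sph)$ and, for all $R,t>0$,
\begin{equation}\label{regular}
\lim_{s\to0}\limsup_{n\to\infty}\ \max\big\{P^y(\tau_{V_n}>t):y\in\delta_n\Z^3\cap B(0,R),\ \dist(y,V_n)\le s\big\}=0.
\end{equation}

\begin{lem}\label{stable}
Suppose that $V_n\to V$ regularly.
\begin{enumerate}[nosep,label=(\alph*)]
\item If walks $W_n$ converge almost surely, locally uniformly, to a Brownian motion $W$, then $\tau_{V_n}(W_n)\to\tau_V(W)$ in probability in $[0,\infty]$.
\item For each $t>0$, we have $P^y(\tau_V>t)\to0$ as $y$ tends to a point of $V$.
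\item If the $V_n$ are uniformly bounded and $y_n\to y$, then $h_{V_n}(y_n)\to h_V(y)$.
\item If the $V_n$ are uniformly bounded, $A_n\to A$ regularly and $V\cap A=\emptyset$, then $m_{\delta_n}(V_n,A_n)\to m(V,A)$.
\end{enumerate}
\end{lem}

\begin{proof}
As $V$ is closed, $\liminf_n\tau_{V_n}\ge\tau_V$. Conversely, if $\tau_V<\infty$, then for each $s>0$ the walk $W_n$ comes within distance $s$ of $V_n$ by time $\tau_V+o(1)$. By \eqref{regular} and the strong Markov property at the first such approach, with high probability it hits $V_n$ soon afterwards. This proves (a). Part (b) follows from (a) and \eqref{regular}. Part (c) follows from (a), since transience makes $P^{y_n}(t<\tau_{V_n}<\infty)$ uniformly small for large $t$.

For (d), it is enough by \ref{L2} to count loops in $\Lambda_L$. Meeting both sets is a closed condition, and coming within distance less than $s$ of both is an open one. By \ref{L1}, we therefore only need to show that the loops in $\Lambda_L$ that come within distance $s$ of $V_n$ without hitting it have vanishing mass, as $n\to\infty$ and then $s\to0$. (The same argument applies to $A_n$.)

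Consider such a loop with $N$ steps. The loop measure is invariant under changing the root, and for at least a quarter of the choices of root a close approach occurs in the first $N/4$ steps. Sum over the root, and bound the probability of returning to it, given the first $\lfloor N/2\rfloor$ steps, by $CN^{-3/2}$. The mass in question is then at most
\[
C\,(L/\delta_n)^3\sum_{N\ge\delta_n^{-2}/L}N^{-5/2}\,q\le C_L\,q,
\]
where $q$ is the maximum in \eqref{regular} with $R=L$ and $t=1/(5L)$.
\end{proof}

\subsection{Proof of Theorem \ref{fdd}}

By Lemma \ref{merging}, it is enough to identify the joint law of the limiting curves. We use induction on the number of points, the case of one point being our hypothesis. Let $\ba=(\gamma_y)_{y\in X}$, and suppose that its law is the same in all subsequential limits. Let $A$ be the union of these rays, and let $\gamma=\gamma_x$ be one further ray.

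We introduce two auxiliary objects, independent of each other and of the tree. The first is a copy $\tilde\gamma$ of $\gamma$. The second is a walk $W$ started from $Y^\delta$, where $Y$ is a standard Gaussian vector in $\R^3$. Let $\tau$ be the time at which $W$ hits $A$, which is almost surely finite. For $\lambda=\gamma$ or $\tilde\gamma$, define
\[
T=T(\lambda)=\inf\{t\ge0:\lambda(t)\in W[0,\tau]\},\qquad\lambda^W=\lambda[0,T].
\]
We use the same definitions in the limit, where $W$ is a Brownian motion started from $Y$.

\subsubsection{Step 1: an exchange identity}

\begin{lem}\label{exchange}
On the lattice, every finite self-avoiding path $\eta$ from $x^\delta$ that is disjoint from $A$ satisfies
\[
\bE\big[h_\eta(W_\tau)\one\{\gamma^W=\eta\}\bigm|\ba\big]=e^{-m_\delta(\eta,A)}\,\bP\big(\tilde\gamma^W=\eta\bigm|\ba\big).
\]
\end{lem}

\begin{proof}
Condition on $\ba$. Suppose that $\eta$ has $k$ steps and ends at $z$. We have $\lambda^W=\eta$ exactly when $\lambda$ begins with $\eta$ and the event $E=\{W[0,\tau]\cap\eta=\{z\}\}$ occurs. Let $G$ be the expected number of visits of $W$ to $z$ before it hits $A\cup(\eta\setminus\{z\})$. Decomposing $W[0,\tau]$ at its last visit to $z$ gives
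\[
\bP(E)=G\Es_A(\eta),\qquad\bE[h_\eta(W_\tau)\one_E]=G\Es_\emptyset(\eta).
\]
The second equality holds because a walk from $z$ never returns to $\eta$ if and only if it reaches $A$ without returning and avoids $\eta$ from then on. Now apply \eqref{segment} to $\gamma$ with the set $A$, and to $\tilde\gamma$ with the empty set. Both sides of the identity equal
\[
6^{-k}F(\eta)\,e^{-m_\delta(\eta,A)}\,G\,\Es_A(\eta)\Es_\emptyset(\eta).\qedhere
\]
\end{proof}

\subsubsection{Step 2: passing to the limit}

\begin{lem}\label{limitidentity}
In any subsequential limit, for every measurable $f(\ba,\eta)\ge0$ that vanishes unless $\eta$ has finite duration and is disjoint from $A$,
\begin{equation}\label{key}
\bE\big[f(\ba,\gamma^W)\,h_{\gamma^W}(W_\tau)\big]=\bE\big[f(\ba,\tilde\gamma^W)\,e^{-m(\tilde\gamma^W,A)}\big].
\end{equation}
\end{lem}

\begin{proof}
The two sides define finite measures on the open set of pairs $(\ba,\eta)$ with $\dist(\eta,A)>0$. We may thus assume that $f$ is bounded and continuous, and that it vanishes unless $\eta$ has duration at most $L$ and $\dist(\eta,A)\ge\eps$, for some $L,\eps>0$. On the lattice, \eqref{key} holds by Lemma \ref{exchange}. We show that both sides converge, marking lattice objects with a subscript $n$.

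Let $k_n$ be the least positive integer such that $\gamma_n$, $\tilde\gamma_n$ and the rays in $\ba_n$ are $2^{-k}$-hittable for all $k\ge k_n$. Proposition \ref{hittable} shows that $(k_n)$ is tight. By passing to a further subsequence and using Skorohod's theorem, we may assume that $(\ba_n,\gamma_n,\tilde\gamma_n,k_n)$ converges almost surely. Independently, let $W_n\to W$ almost surely.

Fix a typical realization of the rays, and let $\lambda$ be $\gamma$ or $\tilde\gamma$. Then
\[
A_n\to A\quad\text{and}\quad\lambda_n[0,t_n]\to\lambda[0,t]\quad\text{regularly, whenever }t_n\to t\in(0,\infty).
\]
Indeed, $(k_n)$ is bounded and $\lambda$ is not constant on $[0,t]$. So for all small dyadic $r$, all $s\le r^3$ and all large $n$, the maximum in \eqref{regular} is at most $r^\alpha$ plus the probability that the walk stays in a ball of radius $r$ for the given time.

By Lemma \ref{stable}(a), $\tau_n\to\tau$ in probability. Moreover, $\tau<\infty$ almost surely, because $\diam W_n[0,\tau_n]$ is tight by Lemma \ref{twopoint}. Let $\zeta\in[0,\infty]$ be the first time that $\lambda$ meets $A$. For $0<t<\zeta$, the event $\{T\le t\}$ says that $W$ hits $\lambda[0,t]$ no later than $A$. These two sets are disjoint, so their hitting times differ. Lemma \ref{stable}(a) then gives $\one\{T_n\le t\}\to\one\{T\le t\}$ in probability, and hence $T_n\wedge\zeta\to T\wedge\zeta$ in probability.

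To prove convergence of the integrands in probability, we may pass to a subsequence along which these limits hold almost surely. If $T\ge\zeta$, then $f(\ba,\lambda^W)=0$, and $f(\ba_n,\lambda_n^W)=0$ for all large $n$. If $T<\zeta$, then $T_n\to T$, and $T>0$ because $W$ does not visit $x$. In this case $\lambda_n^W\to\lambda^W$ both uniformly and regularly, so the integrands converge by parts (c) and (d) of Lemma \ref{stable}. Bounded convergence completes the proof.
\end{proof}

\subsubsection{Step 3: removing the random stopping}

From here on, all objects are limiting ones. The curve $\tilde\gamma$ is independent of $\ba$, and the laws of both are known. So the right-hand side of \eqref{key} does not depend on the subsequence, and neither does the left-hand side. It remains to recover the law of $(\ba,\gamma)$ from the latter.

Let $\zeta$ be the first time that $\gamma$ meets $A$, which is finite by Lemma \ref{merging}. For $t<\zeta$, set
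\[
v(t)=E_W\big[h_{\gamma^W}(W_\tau)\one\{T\le t\}\big],
\]
where the expectation is over $W$ only. Note that $v(t)$ is a fixed measurable function of $(\ba,\gamma[0,t])$. The left-hand side of \eqref{key} is
\begin{equation}\label{stieltjes}
\bE\int_{[0,\zeta)}f(\ba,\gamma[0,t])\,dv(t).
\end{equation}
The non-decreasing function $v$ is continuous and $v(0)=0$, because $T=t$ requires $W$ to visit the point $\gamma(t)$. We claim that almost surely
\begin{equation}\label{increase}
v(\zeta-)>v(s)\qquad\text{for all }s<\zeta.
\end{equation}

First, if $T<\zeta$, then $W_\tau$ is joined to infinity by a curve in $A$, which avoids $\gamma^W$. So $W_\tau$ lies in the unbounded component of the complement of $\gamma^W$, and $h_{\gamma^W}(W_\tau)>0$. It is thus enough to show that $s<T<\zeta$ with positive probability for $W$.

The point $\gamma(\zeta)$ lies in $A$ and not in $\gamma[0,s]$. By Lemma \ref{stable}(b), it has an open neighbourhood from which Brownian motion hits $A$ before $\gamma[0,s]$ with probability greater than $1/2$. Choose $t\in(s,\zeta)$ with $\gamma(t)$ in this neighbourhood. Since $\gamma(t)\notin A$, the same lemma shows that, from points close to $\gamma(t)$, Brownian motion hits $\gamma[0,t]$ before $A$ with probability greater than $1/2$. From such points both events occur with positive probability, and then $s<T\le t$. As $Y$ has a positive density, \eqref{increase} follows.

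Now fix $s\ge0$ and a bounded measurable $g\ge0$. In \eqref{stieltjes}, take
\[
f(\ba,\gamma[0,t])=\eps^{-1}g(\ba,\gamma[0,s])\,\one\{s<t<\zeta,\ v(t)-v(s)\le\eps\}.
\]
By the continuity of $v$, the result is
\[
\bE\Big[g(\ba,\gamma[0,s])\,\one\{s<\zeta\}\Big(1\wedge\frac{v(\zeta-)-v(s)}{\eps}\Big)\Big].
\]
By \eqref{increase}, this increases to $\bE[g(\ba,\gamma[0,s])\one\{s<\zeta\}]$ as $\eps\downarrow0$. These expectations therefore do not depend on the subsequence. Together with the law of $\ba$, they determine the law of $(\ba,\gamma[0,\zeta])$, by the $\pi$-$\lambda$ theorem and the continuity of $\gamma$.

Finally, by Lemma \ref{merging} and \eqref{merge}, after time $\zeta$ the curve $\gamma$ follows any ray of $\ba$ that contains $\gamma(\zeta)$. It does so from the unique time at which that ray visits this point. Hence $\gamma$ is a function of $(\ba,\gamma[0,\zeta])$, and the induction is complete.\qed

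\section{Proof of tightness and the scaling limit}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Tightness follows from Lemma \ref{criterion} and Proposition \ref{tight}, and Theorem \ref{thm:LS} shows that the hypothesis on $(\delta_n)$ holds for $\delta_n=2^{-n}$. Given tightness, it is enough to prove that the laws of $\underline{\U}_{\delta_n}$ and of $\Gamma_{\delta_n}$ are Cauchy sequences for the respective Prohorov metrics.

Fix $\theta\in(0,1)$. Call an event \emph{likely} if its probability is at least $1-\theta$ for all large $n$. We make the following choices in order.
\begin{enumerate}[label=(\arabic*)]
\item Take $r_0$ with $e^{-r_0}\le\theta$. By \eqref{contain}, take $R$ such that $\U^{(r_0+1)}\subseteq B(0,R)$ is likely, and such that $\Sph\setminus B(0,R)$ has chordal diameter at most $\theta$.
\item By Proposition \ref{tight}, take $\eps\in(0,1/5)$ such that $\eps(2R+1)^3\le\theta$ and such that $\omega_{r_0+1}(5\eps)\le\theta$ is likely.
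\item By Proposition \ref{skeleton}, take a finite set $X\ni0$ for which it is likely that each point of $\U\cap B(0,R)$ is joined to $\U^X$ by an arc of size at most $\eps$.
\item Enlarge $X$ so that, writing $x(z)$ for a point of $X$ nearest to $z$, it is likely that
\[
\operatorname{Leb}\big\{z\in B(0,R+1):\|[z^\delta,x(z)^\delta]\|>\eps\big\}\le\eps.
\]
This is possible by Fubini's theorem and Markov's inequality. Indeed, Lemma \ref{twopoint} makes $\bP(\|[z^\delta,x(z)^\delta]\|>\eps)$ uniformly small when $X$ is fine enough and $\delta$ is small.
\item By \eqref{transient}, take $L$ for which it is likely that no ray from $X$ visits $B(0,R+1)$ after time $L$.
\end{enumerate}

By Theorem \ref{fdd} and Skorohod's theorem, we can couple the trees so that the rays from $X$ and their merging times converge almost surely. For $x,y\in X$ and $s,t\ge0$, put $p=s_{xy}-s$, $q=s_{yx}-t$ and $w=\min\{p,q,0\}$. Then
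\[
[\gamma_x(s),\gamma_y(t)]=\gamma_x[s,s+p-w]\cup\gamma_y[t,t+q-w],
\]
and this arc has length $p+q-2w$. Its endpoints, its length and its trace therefore converge, uniformly in $s,t\le L$.

Let $\U$ and $\U'$ be the trees with meshes $\delta=\delta_n$ and $\delta'=\delta_{n'}$, where $n$ and $n'$ are large. With probability at least $1-C\theta$, both satisfy the likely events above, and moreover the following holds for all $x,y\in X$ and $s,t\le L$. The arcs $[\gamma_x(s),\gamma_y(t)]$ and $[\gamma'_x(s),\gamma'_y(t)]$ have endpoints, lengths and traces within $\eps$ of each other, traces being compared in the Hausdorff distance. We work on this event.

Let $\cR$ consist of the pairs $(u,u')\in\U\times\U'$ such that
\[
\|[u,\gamma_x(t)]\|\le\eps\quad\text{and}\quad\|[u',\gamma'_x(t)]\|\le\eps\qquad\text{for some }x\in X\text{ and }t\le L.
\]
This closed relation pairs the roots. By (3) and (5), it gives a partner to every point of either tree in $B(0,R)$. For $(u,u'),(v,v')\in\cR$, the triangle inequality gives
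\begin{equation}\label{close}
|d(u,v)-d'(u',v')|\le5\eps,\qquad|u-u'|\le3\eps,\qquad d_H([u,v],[u',v'])\le3\eps,
\end{equation}
where $d_H$ is the Euclidean Hausdorff distance.

Let $\pi$ be the image of Lebesgue measure under $z\mapsto(z^\delta,z^{\delta'})$. Its marginals are exactly $\mu$ and $\mu'$. By (4), the pair $(z^\delta,z^{\delta'})$ belongs to $\cR$ for all $z\in B(0,R+1)$ outside a set of measure $2\eps$. In view of (1), Lemma \ref{compare} therefore applies with $5\eps$ in place of $\eps$. It yields
\[
\Delta(\underline{\U}_\delta,\underline{\U}_{\delta'})\le\theta+20\eps+10\eps(2R+1)^3+2\theta\le C\theta.
\]

For the path ensembles, take $(u,v,[u,v])\in\Gamma_\delta$. If the arc avoids $B(0,R)$, then the triple is within $C\theta$ of $(\infty,\infty,\{\infty\})\in\Gamma_{\delta'}$. Otherwise, replace $u$ and $v$ by the first and last points of the arc in $B(0,R)$, which moves the triple by at most $C\theta$. The new endpoints have partners under $\cR$, so by \eqref{close} the triple is within $C\theta$ of an element of $\Gamma_{\delta'}$. By symmetry, $\Gamma_\delta$ and $\Gamma_{\delta'}$ are within Hausdorff distance $C\theta$.

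In both topologies, the laws with indices $n$ and $n'$ are thus within Prohorov distance $C\theta$ for all large $n$ and $n'$, where $C$ is an absolute constant. Since $\theta$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
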